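\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{introA}{Theorem \ref{thm:main} (Main Theorem)}
\newtheorem*{introB}{Theorem \ref{thm:examples}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Homogeneous Liaison in Arbitrary Grade]{Homogeneous Liaison and the Licci Property in Arbitrary Grade}
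\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C40, 14M06, 17B67}

\begin{document}

\begin{abstract}
Keyton showed that a homogeneously licci ideal of grade $3$ need not be sequentially bounded licci. We construct such ideals in every grade $c\geq 3$. They cannot be linked to a complete intersection even if the types of the links are only required to be lexicographically non-increasing. We then prove that no obstruction remains when the degrees are unrestricted: over an infinite field of any characteristic, every homogeneous licci ideal is homogeneously licci. This completes the answer to a question of Chong. The proof combines a Kac--Moody model for licci ideals with a moving lemma for sequences of links.
\end{abstract}
\maketitle

\section{Introduction}

Two proper ideals $I$ and $J$ of a Gorenstein ring $R$ are \textit{directly linked} if $I=K:J$ and $J=K:I$ for a complete intersection $K$, that is, an ideal generated by a regular sequence. An ideal $I$ is \textit{licci} if there are direct links
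\begin{equation}\label{chain}
I=I_0\overset{K_0}{\sim}I_1\overset{K_1}{\sim}\cdots\overset{K_{\ell-1}}{\sim}I_\ell
\end{equation}
ending in a complete intersection. Suppose that $R$ is standard graded, with homogeneous maximal ideal $\mf m$, and that $I$ is homogeneous. If the $K_j$ can be chosen homogeneous, then $I$ is \textit{homogeneously licci}. The \textit{type} of $K_j$ is then the list of the degrees of its minimal generators, in non-decreasing order.

Over a local ring with infinite residue field, Huneke and Ulrich \cite{HU88} showed that a licci ideal reaches a complete intersection if one always links by general combinations of its generators. Such combinations are rarely homogeneous. The obvious graded substitute is to use the smallest available type at each step, and ideals for which this succeeds are called \textit{minimally licci}. Huneke, Migliore, Nagel, and Ulrich \cite{HMNU07} found homogeneously licci ideals of each grade $c\geq3$ for which it fails. In his work on the Eisenbud--Green--Harris Conjecture, Chong \cite{Chong16} asked only that $\type(K_j)\geq\type(K_{j+1})$ componentwise, and called the resulting ideals \textit{sequentially bounded licci} (SBL). For homogeneous ideals in a polynomial ring we thus have
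\[
\fbox{$\text{minimally licci}\Rightarrow\text{SBL}\Rightarrow\text{homogeneously licci}\Rightarrow\text{licci}.$}
\]

\begin{question}[\cite{Chong15}, Question 10.3.6; see \cite{K19}]\label{question}
Which of these implications are strict?
\end{question}

Keyton \cite{K19} proved that the first two are strict in grade $3$. His main theorem gives a one-parameter family of Betti tables, with total Betti numbers $1,5,7,3$, that force an ideal to be homogeneously licci but not SBL. The third implication is raised in \cite{HMNU07} and recorded as open in \cite{K19}, and we know of no later solution.

We settle Question \ref{question} in every grade $c\geq 3$ over an infinite field. First, the third implication is an equivalence, even if the licci property is only assumed locally.

\begin{introA}
Let $R$ be a standard graded Gorenstein algebra over an infinite field, and let $I\subseteq\mf m$ be a homogeneous ideal. If $I$ is licci, or merely if $I_{\mf m}$ is licci in $R_{\mf m}$, then $I$ is homogeneously licci.
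\end{introA}

Second, the phenomenon found by Keyton occurs in all grades $c\geq3$, and in a stronger form. Call $I$ \textit{lexicographically bounded licci} if it has a homogeneous sequence (\ref{chain}) with $\type(K_{j+1})\lex\type(K_j)$ for all $j$. Every SBL ideal has this property.

\begin{introB}
Let $N\geq c\geq3$, and let $w_1,\dots,w_{c-3},x,y,z$ be distinct variables of a polynomial ring in $N$ variables over any field. For $n\geq10$, the grade $c$ ideal
\[
(w_1,\dots,w_{c-3},\,xy)+z^n(xz^3,z^6,y^7,x^{13})+(x+y)^{15}(x+y,z)^{n-1}
\]
is homogeneously licci but not lexicographically bounded licci. In particular, it is not SBL.
\end{introB}

As in \cite{HMNU07} and \cite{K19}, we prove the latter theorem by finding a class of ideals that the permitted links cannot leave. Our class is a different one, and it is defined by Hilbert series, so no cancellations in free resolutions have to be tracked.

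The Main Theorem is proved in two steps. We first link $I$ homogeneously in a polynomial ring $R[T]$ whose new variables may have negative degree. For this we use the idea of Guerrieri, Ni, and Weyman \cite{GNW24a,GNW24b,GNW25} that two linked licci ideals can be read off from one vector in a representation of a $T$-shaped Kac--Moody algebra. They use it to classify grade $3$ licci ideals in characteristic zero, and they also consider the corresponding Schubert varieties in higher grade. We need much less than their classification, and we prove what we need in all grades and characteristics.

A variable of negative degree can only be specialized to $0$, which may destroy the regular sequences. The second step reroutes the links so that this does not happen. The language of galleries, and the idea of walking around a square or a hexagon to avoid a peak, are borrowed from the theory of buildings.

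Section 2 sets up links in which one generator changes at a time. Section 3 proves Theorem \ref{thm:examples}. Sections 4 and 5 carry out the two steps just described and do not depend on Section 3. The representation theory needed in Section 4 is in Appendix A, and the computations with squares and hexagons are in Appendix B.

\section{Frames and Galleries of Links}

In this section $A$ is a Noetherian Gorenstein ring and $c\geq2$ is fixed. It is convenient to allow the unit ideal in a link.

A sequence $\ff=f_1,\dots,f_c$ in $A$ is \textit{independent} if each prime $\mf p$ contains $f_i$ for at most $\hgt\mf p$ indices $i$. Since $A$ is Cohen--Macaulay, this says that each entry is a nonzerodivisor modulo any set of the others. In a local ring it says that the non-unit entries form a regular sequence.

\begin{rem}\label{avoid}
Let $\ff$ be independent and fix $i$. The minimal primes of the ideals generated by subsets of $\{f_j: j\neq i\}$ have height less than $c$ and do not contain $f_i$. If $g$ avoids these finitely many primes, then replacing $f_i$ by $g$ gives an independent sequence.
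\end{rem}

\begin{defn}
\leavevmode
\begin{enumerate}[i.]
\item A \textit{frame} is a triple $\sigma=(I,J;\ff)$ in which $\ff$ is independent, $I=(\ff):J$, $J=(\ff):I$, and each of $A/I$ and $A/J$ is Cohen--Macaulay or zero. The $f_i$ are its \textit{entries}. In a graded ring, $\sigma$ is \textit{homogeneous} if $I$, $J$ and the $f_i$ are.
\item Two frames are \textit{$\sI_i$-adjacent} if they have the same first ideal and the same entries $f_j$ for $j\neq i$. Using the second ideal instead defines \textit{$\sJ_i$-adjacent} frames.
\item A \textit{gallery} is a finite sequence of frames in which consecutive frames are adjacent in one of these ways.
\end{enumerate}
\end{defn}

\begin{prop}[\cite{PS74}]
Suppose $I=A$, or $A/I$ is Cohen--Macaulay and all minimal primes of $I$ have height $c$. If $\ff$ is an independent sequence in $I$, then $(I,(\ff):I;\ff)$ is a frame.
\end{prop}

Thus a frame is determined by its entries and either of its ideals. Replacing $f_i$ by an element of $I$ defines an $\sI_i$-adjacent frame whenever the new sequence is independent, and likewise for $J$. Every statement below has a mirror image with $I$ and $J$ interchanged, which we use freely. Frames extend to localizations and to polynomial rings. They also specialize, by a standard argument (compare \cite{HU87}).

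\begin{lem}\label{reduce}
Let $(I,J;\ff)$ be a frame and $\lambda$ a regular sequence in $A$. If $\ff$ is independent in $A/(\lambda)$, then the images of $I$, $J$ and $\ff$ form a frame in $A/(\lambda)$.
\end{lem}

\begin{proof}
We may localize at a prime containing $\lambda$ and $\ff$. Then $\lambda$ is regular on the Gorenstein ring $B=A/(\ff)$, hence on the $B$-modules $A/I$ and $A/J$, which are maximal Cohen--Macaulay or zero. Since $\Ext^{>0}_B(A/I,B)=0$, the module $J/(\ff)=\Hom_B(A/I,B)$ maps onto $\Hom_B(A/I,B/\lambda B)$. The same holds with $I$ and $J$ interchanged.
\end{proof}

\begin{lem}\label{exchange}
Let $(I,J;\ff)$ and $(I,J';\ff')$ be $\sI_i$-adjacent, and set $P=(f_j:j\neq i)$. Then
\[
f_iJ'+P=f_i'J+P\qquad\text{and}\qquad J'=\{a\in A: af_i\in f_i'J+P\}.
\]
\end{lem}

\begin{proof}
Work modulo $P$, where $f_i$ and $f_i'$ are nonzerodivisors. For $a\in J$ write $af_i'=a'f_i$. For $b\in I$ write $ab=rf_i$. Then $a'b=rf_i'$, so $a'\in J'$. Hence $f_i'J\subseteq f_iJ'$. Equality follows by symmetry, and it implies the second formula.
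\end{proof}

\begin{lem}\label{to trivial}
If $A$ is local and $I$ is licci of grade $c$, then every frame $(I,J;\ff)$ is joined by a gallery to the trivial frame $(A,A;1,\dots,1)$.
\end{lem}

\begin{proof}
Two frames with the same first ideal are joined by a gallery. Indeed, by Remark \ref{avoid} and prime avoidance, we can replace both first entries by a common element of that ideal, then both second entries, and so on. The same holds for second ideals. Apply this along (\ref{chain}), continued by the link of $I_\ell$ with $A$ through $I_\ell$ and the link of $A$ with $A$ through $1,\dots,1$.
\end{proof}

\section{A Special Class of Grade $c$ Licci Ideals}

In this section $c\geq3$, the field $k$ is arbitrary, and
\[
R=k[w_1,\dots,w_{c-3},x,y,z],\qquad L=(w_1,\dots,w_{c-3},xy).
\]
All ideals are homogeneous, and $H_M$ denotes the Hilbert series of $M$. We first describe ideals that cannot reach a complete intersection through links containing $L$. We then add a numerical condition under which all other links make no progress.

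\begin{defn}
For an ideal $I\supseteq L$ of finite colength, set
\[
\Phi_I(t)=H_{R/(I,x)}(t)-H_{R/(I,y)}(t).
\]
We call $I$ \textit{unbalanced} if $\Phi_I$ has a coefficient $\geq3$ and a coefficient $\leq-3$.
\end{defn}

\begin{lem}\label{trap}
Let $I$ be unbalanced and let $K\subseteq I$ be a complete intersection of grade $c$.
\begin{enumerate}[i.]
\item The ideals $I$ and $L$ agree in degrees at most $2$.
\item If $L\subseteq K$, then $K$ has type $(1,\dots,1,2,a,b)$ for some $a,b$, and $K:I$ is unbalanced.
\item If $\type(K)\lex(1,\dots,1,2,a,b)$ for some $a,b$, then $L\subseteq K$.
\item The ideal $I$ is not a complete intersection.
\end{enumerate}
\end{lem}

\begin{proof}
i. We have $L=(L,x)\cap(L,y)$. If $I$ contains a form of degree at most $2$ outside $(L,x)$, then the Hilbert function of $R/(I,x)$ is bounded by $2$, and so are the coefficients of $\Phi_I$. The case of $(L,y)$ is symmetric.

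ii. By i., the generators of $L$ are minimal generators of $K$, so $K=L+(f,f')$ has the stated type. Let $B=R/K$, with socle degree $n$. The sequence $f,f'$ is regular on each term of
\[
0\to R/(L,y)(-1)\xrightarrow{\,x\,}R/L\to R/(L,x)\to0,
\]
so $0:_Bx=yB$. Hence, with $J=K:I$, the annihilator of $(J,x)B$ is $IB\cap yB$. Gorenstein duality gives
\[
t^nH_{R/(J,x)}(1/t)=H_{IB\cap yB}(t)=H_{yB}(t)-H_{R/I}(t)+H_{R/(I,y)}(t).
\]
The same holds with $x$ and $y$ interchanged. Also $H_{xB}=H_{yB}$, because $B/xB$ and $B/yB$ are complete intersections of the same type. Subtracting, $t^n\Phi_J(1/t)=-\Phi_I(t)$, so $J$ is unbalanced.

iii. Since $I$ contains only $c-3$ independent linear forms, the first $c-2$ generators of $K$ have degrees exactly $1,\dots,1,2$. They lie in $L$ by i., so they generate it.

iv. Otherwise ii. applies to $K=I$ and shows that $R$ is unbalanced, whereas $\Phi_R=0$.
\end{proof}

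\begin{defn}
For an $\mf m$-primary ideal $I\supseteq L$, let $\alpha(I)$ be the initial degree of $I/L$ and let $s(I)$ be the top degree of $R/I$. We say that $I$ satisfies $(\ast)$ if it is unbalanced and $2\alpha(I)\geq s(I)+4$.
\end{defn}

\begin{prop}\label{closed}
Suppose $I$ satisfies $(\ast)$. Let $K\subseteq I$ and $K'\subseteq J=K:I$ be complete intersections of grade $c$ with $L\not\subseteq K$ and $\type(K')\lex\type(K)$. Then $K':J$ satisfies $(\ast)$.
\end{prop}

\begin{proof}
Let $K=(f_1,\dots,f_c)$ have type $(a_1,\dots,a_c)$, and let $K'$ have type $(a_1',\dots,a_c')$. Since $L$ has height $c-2$, we have $a_{c-1}\geq\alpha(I)$.

We use the following observation twice. Suppose $J$ agrees with $(f_1,\dots,f_r)$ in degrees at most $a_r$. For $i\leq r$, the forms in $J$ of degree less than $a_i$ lie in $(f_1,\dots,f_{i-1})$, so $a_i'\geq a_i$. The lexicographic inequality then forces $a_i'=a_i$ for $i\leq r$. Hence the first $r$ generators of $K'$ generate $(f_1,\dots,f_r)$.

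\smallskip
\noindent\textbf{Case 1:} $a_{c-2}\geq\alpha(I)$. The module $J/K$ is dual to $R/I$, so its initial degree is
\[
\sum_i(a_i-1)-s(I)\geq a_c+2\alpha(I)-3-s(I)>a_c.
\]
The observation with $r=c$ gives $K'=K$, and so $K':J=I$.

\smallskip
\noindent\textbf{Case 2:} $a_{c-2}<\alpha(I)$. Then $Q=(f_1,\dots,f_{c-2})$ is properly contained in $L$. Let $\Delta$ be the determinant of a homogeneous matrix expressing the generators of $Q$ in those of $L$. Then
\[
\deg\Delta=a_1+\dots+a_{c-2}-(c-1)\geq a_{c-2}-2.
\]
Write $f=f_{c-1}$, $f'=f_c$ and $K_0=L+(f,f')$. The usual formulas for one complete intersection inside another give
\[
Q:L=Q+(\Delta),\qquad K:K_0=K+(\Delta),\qquad K:\Delta=K_0.
\]
Since $K_0\subseteq I$, it follows that $J=K+\Delta J_0$, where $J_0=K_0:I$. By Lemma \ref{trap}, the ideal $J_0$ is unbalanced and agrees with $L$ in degrees at most $2$. As $\Delta L\subseteq Q$ and $\deg f>a_{c-2}$, the ideals $J$ and $Q$ agree in degrees at most $a_{c-2}$. By the observation, $K'=Q+(h,h')$ with $\deg h=a'_{c-1}$ and $\deg h'=a_c'$.

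Let $\mf p$ be a minimal prime of the proper ideal $Q:L$, so $\dim R/\mf p=2$. Modulo $\mf p$, the forms $h,h'$ are a system of parameters contained in $(f,f')$. Hence $\deg h\geq\deg f$ and $\deg h'\geq\deg f'$, and therefore $\type(K')=\type(K)$.

Write $(h,h')\equiv(f,f')M$ modulo $Q+\Delta J_0$, with $M$ a homogeneous $2\times2$ matrix. By degrees, $M$ is constant, or triangular with constant diagonal. If it were singular, then modulo $\mf p$ both $h$ and $h'$ would be multiples of one form of positive degree. So $M$ is invertible and $J=K'+\Delta J_0$.

Set $K_0'=L+(h,h')\subseteq J_0$. Then
\[
K':J=(K':\Delta):J_0=K_0':J_0,
\]
which is unbalanced by Lemma \ref{trap}.ii. It has the same Hilbert function as $I$, since both ideals are links of $J$ by complete intersections of the same type. The Hilbert function determines $\alpha$ and $s$, so $(\ast)$ holds.
\end{proof}

\begin{prop}\label{not lex}
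No ideal satisfying $(\ast)$ is lexicographically bounded licci.
\end{prop}

\begin{proof}
Suppose $I$ satisfies $(\ast)$ and the types in (\ref{chain}) are lexicographically non-increasing. Set $K_\ell=I_\ell$ and $I_{\ell+1}=R$. The types remain non-increasing, because $K_{\ell-1}\subseteq K_\ell$. Let $j$ be the largest index for which $I_j$ satisfies $(\ast)$. Then $j<\ell$ by Lemma \ref{trap}.iv, and $L\subseteq K_j$ by Proposition \ref{closed}. Applying parts ii. and iii. of Lemma \ref{trap} alternately shows that $I_{j+1},\dots,I_\ell$ are all unbalanced. This contradicts part iv.
\end{proof}

\subsection{Construction of the Examples}
We use basic double links, as in \cite{HMNU07}. Let $I$ be $\mf m$-primary, let $P\subseteq I$ be a complete intersection of grade $c-1$, and let $v$ be a linear form that is regular modulo $P$. If $v^m\in I$, then
\[
(P,v^m):I=(P,v^{m+1}):(P+vI),
\]
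and there is an exact sequence $0\to (R/I)(-1)\to R/(P+vI)\to R/(P,v)\to0$.

Take $I=(w_1,\dots,w_{c-3},y,z^3,x^{12})$, $P=(w_1,\dots,w_{c-3},z^6,y^7)$ and $v=x$. This gives a monomial variant of the ideals in \cite[Theorem 3.2]{HMNU07}, namely
\[
U_0=L+(xz^3,z^6,y^7,x^{13}).
\]
It is SBL, by the links through $(P,x^{13})$ and $(P,x^{12})$. We have
\[
R/(U_0,x)=k[y,z]/(z^6,y^7),\qquad R/(U_0,y)=k[x,z]/(xz^3,z^6,x^{13}).
\]
These rings have dimensions $6$ and $3$ in degree $6$, and dimensions $0$ and $3$ in degree $12$. So $U_0$ is unbalanced. Also $\alpha(U_0)=4$ and $s(U_0)=14$. For $n\geq1$ define
\[
U_n=L+\big((x+y)^{n+14}\big)+zU_{n-1}=L+z^nU_0+(x+y)^{15}(x+y,z)^{n-1}.
\]

\begin{thm}\label{thm:examples}
For $n\geq10$, the ideal $U_n$ is homogeneously licci but not lexicographically bounded licci. The same holds for its extension to a polynomial ring in $N\geq c$ variables.
\end{thm}

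\begin{proof}
Assume inductively that $U_{n-1}$ is unbalanced and homogeneously licci, with $\alpha(U_{n-1})=n+3$ and $s(U_{n-1})=n+13$. Then $P=L+((x+y)^{n+14})$ lies in $U_{n-1}$, and $U_n=P+zU_{n-1}$ is a basic double link. Both linking ideals contain $L$, so $U_n$ is unbalanced and homogeneously licci. We have $\alpha(U_n)=n+4$ because $z$ is regular modulo $L$, and $s(U_n)=n+14$ by the exact sequence. Thus $U_n$ satisfies $(\ast)$ for $n\geq10$, and Proposition \ref{not lex} applies.

Given a sequence of links in $N$ variables, extend $k$ to an infinite field and factor out $N-c$ general linear forms. By Lemma \ref{reduce}, this gives a sequence of links of the same types in $R$, starting at $U_n$ and ending in a complete intersection.
\end{proof}

\begin{rem}
By Lemma \ref{trap}, a minimal link of an unbalanced ideal is unbalanced. So $U_0$ is SBL but not minimally licci, and the first implication in Question \ref{question} is also strict in every grade $c\geq3$.
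\end{rem}

\section{Graded Deformations of Licci Ideals}

From now on $R$ is a standard graded Gorenstein $k$-algebra and $c\geq2$. By a \textit{graded extension} of $R$ we mean a polynomial ring $S=R[T_1,\dots,T_m]$ in which the $T_j$ have arbitrary integer degrees. We write $\bar f$ for the image of $f\in S$ in $R=S/(T)$. The goal of this section is the following.

\begin{prop}\label{deform}
Let $\sigma_0=(I,J;\ff)$ be a homogeneous frame in $R$ with $I_{\mf m}$ licci. Then in some graded extension of $R$ there is a gallery of homogeneous frames from the extension of $\sigma_0$ to a frame whose entries $f$ all satisfy $\bar f\in k^\times$.
\end{prop}

\subsection{Kac--Moody Coordinates}
The graph and the representation below are those of \cite{GNW24b,GNW25}. For Kac--Moody algebras see \cite{Kac90}.

Fix $d\geq2$. Let $\Gamma$ be the tree that is the union of the two paths
\[
1,\dots,c-1,y_1,\dots,y_d\qquad\text{and}\qquad 1,\dots,c-1,z_1,\dots,z_d.
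\]
Let $\mf g$ be its Kac--Moody algebra over $\mathbb Q$, with simple roots $\alpha_a$, Chevalley generators $E_a,F_a$, and Weyl group $W$. Let $V$ be the irreducible module whose highest weight is the fundamental weight $\omega$ of the vertex $1$, and let $v_1$ be a highest weight vector. We write weights of $V$ as $\omega-\sum m_a\alpha_a$.

Let $V_{\mathbb Z}$ be the lattice generated from $v_1$ by the divided powers $E_a^{(n)}$ and $F_a^{(n)}$. For a ring $A$, let $G(A)$ be the group of automorphisms of $V_A=V_{\mathbb Z}\otimes A$ generated by
\[
x_a^+(t)=\sum_n t^nE_a^{(n)},\qquad x_a^-(t)=\sum_n t^nF_a^{(n)}\qquad(t\in A).
\]
The element $n_a=x_a^+(1)x_a^-(-1)x_a^+(1)$ maps the weight space of $\mu$ isomorphically onto that of $s_a\mu$.

The weight spaces with $m_{z_1}=0$ form the standard representation of the copy of $\mf{sl}_{c+d}$ given by the first path. A $\mathbb Z$-basis is
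\[
v_1,\quad v_2=F_1v_1,\quad\dots,\quad v_c=F_{c-1}v_{c-1},\quad F_{y_1}v_c,\quad\dots,\quad F_{y_d}\cdots F_{y_1}v_c.
\]
Let $p_1,\dots,p_c,q_1,\dots,q_d$ be the corresponding coordinates on $V_A$. The second path similarly gives coordinates $p_1,\dots,p_c,r_1,\dots,r_d$.

For $a$ on the first path, $x_a^\pm(t)$ acts on the list $(p,q)$ by an elementary operation on two neighbouring entries. In particular, $x^+_{y_1}(t)$ adds $tq_1$ to $p_c$, and $x^-_{y_1}(t)$ adds $tp_c$ to $q_1$. The operators $x_{z_1}^-(t)$, and $x^\pm_{z_j}(t)$ for $j\geq2$, do not change $(p,q)$. The symmetric statements hold for $(p,r)$.

\begin{defn}
Let $A$ be a Gorenstein local ring with residue field $\kappa$, and let $v\in G(A)v_1$.
\begin{enumerate}[i.]
\item The vector $v$ \textit{represents} the frame $(I,J;\ff)$ if $p(v)$ generates $(\ff)$, while $p(v),q(v)$ generate $I$ and $p(v),r(v)$ generate $J$. This does not depend on the order of the entries.
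\item We let $\nu(v)$ be the least value of $m_{y_1}+m_{z_1}$ among the weights occurring in the image of $v$ in $V_\kappa$. Thus $\nu(v)=0$ if and only if some $p_i(v)$ is a unit.
\end{enumerate}
\end{defn}

\begin{lem}\label{normalize}
Suppose $v$ represents $(I,J;\ff)$, and write
\[
I=(\ff,g_1,\dots,g_d),\qquad J=(\ff,h_1,\dots,h_d).
\]
Then the frame is represented by a vector $v'$ with $\nu(v')=\nu(v)$ whose coordinates $p_i,q_j,r_j$ are unit multiples of $f_i,g_j,h_j$, respectively.
\end{lem}

\begin{proof}
Consider the subgroup of $G(A)$ generated by all $x_a^\pm(t)$ except $x^+_{y_1}(t)$ and $x^+_{z_1}(t)$. It preserves the filtration by $m_{y_1}+m_{z_1}$, and hence $\nu$. Over a local ring, special linear groups are generated by elementary matrices. So by the description above, this subgroup induces every transformation
\[
(p,q,r)\mapsto(M_1p,\;M_2q+N_2p,\;M_3r+N_3p)\qquad\text{with }\det M_i=1.
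\]
Two generating lists of the same length for a module over a local ring differ by an invertible matrix. Apply this to $(\ff)$, $I/(\ff)$ and $J/(\ff)$, and rescale one row of each matrix.
\end{proof}

\begin{lem}\label{step}
Suppose $v$ represents $\sigma=(I,J;\ff)$ and each $p_i(v)$ is a unit multiple of $f_i$. Let $\gamma$ be a product of operators $x^\pm_{y_1}(t)$. If $\sigma'=(I,J';\ff')$ is $\sI_c$-adjacent to $\sigma$ and $f_c'$ is a unit multiple of $p_c(\gamma v)$, then $\gamma v$ represents $\sigma'$.
\end{lem}

\begin{proof}
The operator $\gamma$ acts invertibly on $(p_c,q_1)$ and fixes the other $p_i$ and $q_j$. So we only need to identify the ideal $J''$ generated by $p(\gamma v),r(\gamma v)$. Let $P=(f_1,\dots,f_{c-1})$. Lemma \ref{quadric} gives $f_cJ''+P=f_c'J+P$, which equals $f_cJ'+P$ by Lemma \ref{exchange}. Since $f_c$ is a nonzerodivisor modulo $P$, we get $J''=J'$.
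\end{proof}

\begin{cor}\label{represented}
Let $(I,J;\ff)$ be a frame in a Gorenstein local ring, with $I$ licci. For large $d$, it is represented by a vector.
\end{cor}

\begin{proof}
Take a gallery from the trivial frame, as in Lemma \ref{to trivial}, and let $d$ exceed the number of generators of every ideal in it. The trivial frame is represented by $v_1$. Suppose a frame of the gallery is represented by $v$. By symmetry and reordering, we may assume that the next frame replaces the last entry by an element $g$ of the first ideal. By Lemma \ref{normalize}, we may assume that, up to units, $p(v)$ is the list of entries and $q_1(v)=g$. Then $n_{y_1}v$ represents the next frame by Lemma \ref{step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Suppose we have a graded extension $S$, a gallery of homogeneous frames in $S$ from $\sigma_0$ to a frame $\sigma$, and a vector $v$ representing the localization of $\sigma$ at $\mf n=(\mf m,T)$. Corollary \ref{represented} provides such data with $S=R$. We now write $\sigma=(I,J;\ff)$ and show that $\nu(v)$ can be decreased if it is positive.

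The modules $(I/(\ff))_{\mf n}$ and $(J/(\ff))_{\mf n}$ are generated by $d$ elements. By Nakayama's Lemma, each is generated by $d$ homogeneous elements of $S$, some possibly zero. By Lemma \ref{normalize} we may therefore assume that $p(v)$ agrees with $\ff$ up to units and order, and that each $q_j(v)$ and $r_j(v)$ is a unit multiple of a homogeneous element of $I$ and of $J$, respectively. For $a\neq y_1,z_1$, the operator $n_a$ permutes each of the lists $p,q,r$ up to sign. So it preserves these properties, as well as $\nu(v)$.

By Lemma \ref{extremal}, the value $\nu(v)$ is attained at a weight $\mu\in W\omega$ occurring in the image of $v$ in $V_k$. The reflections $s_a$ with $a\neq y_1,z_1$ generate a finite Weyl group. After applying the corresponding $n_a$, we may thus assume $\langle\mu,\alpha_a^\vee\rangle\geq0$ for all such $a$. Since $\nu(v)>0$, we have $\mu\neq\omega$, so $\mu$ is not dominant. By symmetry, assume $\langle\mu,\alpha_{y_1}^\vee\rangle<0$. Then $s_{y_1}\mu$ has a smaller coefficient $m_{y_1}$, and hence
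\[
\nu(n_{y_1}v)<\nu(v).
\]

Up to units, $p_c(v)$ is an entry $f_i$ and $q_1(v)$ is a homogeneous element $g\in I$. Adjoin a variable $T'$ whose degree makes $g+T'f_i$ homogeneous. By Remark \ref{avoid}, replacing $f_i$ by $g+T'f_i$ gives a homogeneous frame $\sigma'$ in $S[T']$. For a suitable unit $\epsilon\in S_{\mf n}$, the coordinate $p_c$ of
\[
v'=x^+_{y_1}(\epsilon T')\,n_{y_1}v
\]
is a unit multiple of $g+T'f_i$. By Lemma \ref{step}, the vector $v'$ represents $\sigma'$ at $(\mf n,T')$. Since $T'$ vanishes in the residue field, $\nu(v')=\nu(n_{y_1}v)<\nu(v)$.

After finitely many steps $\nu(v)=0$, so some entry $f_i$ lies outside $\mf n$. As $f_i$ is homogeneous, $\bar f_i\in k^\times$. Finally, replace each other entry $f_j$ in turn by $f_i+T_j'f_j$, where $T_j'$ is a new variable of the appropriate degree.
\end{proof}

\section{Proof of the Main Theorem}

Let $S$ be a graded extension of $R$, and assume $\dim R\geq c$. A prime $\mf p$ of $R$ is \textit{bad} for a frame $(I,J;\ff)$ in $S$ if it contains $\bar f_i$ for more than $\hgt\mf p$ indices $i$. By Lemma \ref{reduce}, a frame with no bad primes specializes to a frame in $R$. We deduce the Main Theorem from the following moving lemma, whose proof occupies the rest of the section.

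\begin{prop}\label{moving}
Suppose two frames in $S$ have no bad primes and are joined by a gallery of homogeneous frames. Then, after adjoining finitely many indeterminates to $k$, they are joined by a gallery of homogeneous frames with no bad primes.
\end{prop}

\begin{thm}\label{thm:main}
Let $R$ be a standard graded Gorenstein algebra over an infinite field $k$, and let $I\subseteq\mf m$ be a homogeneous ideal. The following are equivalent:
\begin{enumerate}[i.]
\item $I$ is homogeneously licci;
\item $I$ is licci;
\item $I_{\mf m}$ is licci in $R_{\mf m}$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly i. implies ii. To see that ii. implies iii., localize (\ref{chain}) and stop before the first unit ideal, if there is one.

Assume iii., and let $c$ be the grade of $I$. If $c\leq1$, then links of complete intersections are complete intersections, so $I$ is one. Let $c\geq2$. Since $R/I$ is Cohen--Macaulay, a homogeneous regular sequence of length $c$ in $I$ gives a homogeneous frame $\sigma_0=(I,J;\ff)$. The two ends of the gallery in Proposition \ref{deform} have no bad primes. Apply Proposition \ref{moving} and set $T=0$. We obtain a gallery of homogeneous frames in $R\otimes_kk(t)$, for some indeterminates $t=t_1,\dots,t_n$, from $\sigma_0$ to a frame whose entries are nonzero constants.

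For a suitable $0\neq\theta\in k[t]$, the same replacements of entries define a gallery in $R\otimes_kB$, where $B=k[t][1/\theta]$. Indeed, we may clear denominators so that each new entry lies in the required ideal. By generic freeness, we may also assume that the quotient by any set of entries of any frame is $B$-free. The sequences are then independent over $B$ and in every fibre. Finally, we may assume that the entries of the last frame are units of $B$.

As $k$ is infinite, we can specialize $t$ to a point of $k^n$ at which $\theta\neq0$. By Lemma \ref{reduce}, this gives a gallery of homogeneous frames in $R$ from $\sigma_0$ to a frame in which both ideals are $R$. Stop at the first frame in which one of the ideals is $R$. Its other ideal is a complete intersection, and the earlier frames link $I$ to it homogeneously.
\end{proof}

\begin{rem}
Over $\mathbb C$, grade $3$ perfect ideals of Dynkin format in a regular local ring are licci \cite{GNW24a}. So every homogeneous grade $3$ perfect ideal of $\mathbb C[x_1,\dots,x_N]$ with such a format is homogeneously licci. This includes the format $1,5,7,3$ of \cite{K19}, with arbitrary shifts.
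\end{rem}

\subsection{Generic Steps}
Fix a gallery as in Proposition \ref{moving} that has a bad prime. Let $e<c$ be the least height of a prime that is bad for one of its frames, and let $\mathcal B$ be the set of such primes of height $e$. A bad prime of least height for a frame is minimal over an ideal generated by some of the $\bar f_i$, so $\mathcal B$ is finite. Call a homogeneous frame \textit{admissible} if all of its bad primes of height at most $e$ belong to $\mathcal B$. Fix $\mf p\in\mathcal B$ and set $A=S_{(\mf p,T)}$. We will remove $\mf p$ using only admissible frames.

We repeatedly adjoin finitely many indeterminates $t$ to $k$, without changing notation. Under such an extension, primes extend to primes of the same height, and the minimal primes of an extended ideal are extended. In particular, admissibility is preserved. The local ring $A$ is replaced by $A(t)=A[t]_{\mf m_AA[t]}$.

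\begin{defn}
For a frame $\sigma$ in $A$, let $\delta(\sigma)$ be the least length of a gallery, in any ring $A(t)$, from $\sigma$ to a frame with at most $e$ non-unit entries. If there is no such gallery, set $\delta(\sigma)=\infty$. For a frame in $S$, we apply $\delta$ to its localization.
\end{defn}

Thus $\delta(\sigma)=0$ exactly when $\mf p$ is not bad for $\sigma$, and $\delta$ is finite on our gallery. It does not change when we adjoin indeterminates or multiply entries by units.

\begin{lem}\label{semicont}
Let $\lambda$ be a finite set of indeterminates and $\tilde A=A[\lambda]_{(\mf m_A,\lambda)}$. Let $\tilde\sigma=(\tilde I,\tilde J;\tilde\ff)$ be a frame in $\tilde A$ that reduces modulo $\lambda$ to a frame $\sigma=(I,J;\ff)$.
\begin{enumerate}[i.]
\item Suppose the frame $\sigma'$ arises from $\sigma$ by replacing $f_i$ with $g\in I$, and let $\tilde g\in\tilde I$ lift $g$. Then replacing $\tilde f_i$ with $\tilde g$ gives a frame that reduces to $\sigma'$.
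\item The localization of $\tilde\sigma$ to $A(\lambda)$ has $\delta\leq\delta(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the local ring $\tilde A$, units lift to units and regular sequences lift to regular sequences. So i. follows from Lemma \ref{reduce}. For ii., replace $A$ by a ring $A(t)$ containing a shortest gallery for $\sigma$. Lift that gallery by i., and then localize.
\end{proof}

A \textit{generic form} of degree $n\geq0$ is a sum $u=\sum t_MM$, where $M$ runs through the monomials of degree $n$ in a fixed basis of $R_1$, and the $t_M$ are newly adjoined indeterminates. It is \textit{generic for} given frames and elements if these are defined over the field generated over $k$ by the remaining indeterminates.

Since $\hgt\mf p<\dim R$, some $M$ is a unit in $A$, so $u$ can be used as an indeterminate in place of $t_M$. Over $A$ we may therefore treat distinct generic forms as independent indeterminates. In particular, we may apply Lemma \ref{semicont} with $\lambda=1/u$, or with $\lambda=u-a$ for an element $a$ not involving $u$.

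\begin{lem}\label{generic}
Let $\sigma=(I,J;\ff)$ be admissible, let $g\in I$ be homogeneous, and let $u$ be a generic form for $\sigma$ and $g$ such that $g+uf_i$ is homogeneous. Then replacing $f_i$ by $g+uf_i$ gives an admissible $\sI_i$-adjacent frame $\sigma^*$ with $\delta(\sigma^*)\leq\delta(\sigma)$.
\end{lem}

We call this replacement, or its mirror image, a \textit{generic step via $u$}.

\begin{proof}
Let $\mf q$ be a prime of $R$ or of $S$ that has height less than $c$ and is defined without the coefficients of $u$. If it contains $\bar g+u\bar f_i$ (respectively $g+uf_i$), then comparing coefficients of the $t_M$ shows that it contains every $M\bar f_i$ (respectively $Mf_i$). It does not contain every $M$, so it contains $\bar f_i$ (respectively $f_i$). By Remark \ref{avoid}, the new sequence is therefore independent.

Now let $\mf q$ be bad for $\sigma^*$, of height $e'\leq e$. We claim that it is bad for $\sigma$. This is clear unless $\bar g+u\bar f_i\in\mf q$. In that case $\mf q$ also contains $e'$ of the $\bar f_j$ with $j\neq i$. It is minimal over them, because a smaller prime containing them would be bad for $\sigma$ and of height less than $e$. So $\mf q$ is defined without the coefficients of $u$. By the first paragraph $\bar f_i\in\mf q$, which proves the claim. Hence $\sigma^*$ is admissible.

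Finally, over $A$ the new entry is a unit multiple of $f_i+\lambda g$ with $\lambda=1/u$. Lemma \ref{semicont} gives $\delta(\sigma^*)\leq\delta(\sigma)$.
\end{proof}

\subsection{Lowering a Gallery}
Fix an integer $D>0$. A frame is \textit{low} if it is admissible and has $\delta<D$. We write $\tau\approx\tau'$ if, after adjoining indeterminates, the two frames are joined by a gallery of low frames. An \textit{exit} of an admissible frame $\sigma$ is a low frame adjacent to $\sigma$. A low frame is an exit of itself. By Lemma \ref{generic}, generic steps take low frames to low frames.

\begin{lem}\label{exit exists}
Every admissible frame $\sigma$ with $\delta(\sigma)\leq D$ has an exit.
\end{lem}

\begin{proof}
We may assume $\delta(\sigma)=D$. After adjoining indeterminates, the localization of $\sigma=(I,J;\ff)$ is adjacent to a frame $\sigma'$ in $A$ with $\delta(\sigma')=D-1$. Say $\sigma'$ is obtained by replacing $f_i$ with $\sum a_jg_j$, where $a_j\in A$ and $g_0=f_i,g_1,\dots,g_n$ are homogeneous generators of $I$.

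Choose new generic forms $u_j$ such that the products $u_jg_j$ have the same degree. Replacing $f_i$ by $\sum u_jg_j$ is a generic step via $u_0$, so it gives an admissible frame $\tau$. Lemma \ref{semicont} with $\lambda_j=u_j-a_j$ gives $\delta(\tau)\leq\delta(\sigma')$.
\end{proof}

The next lemma uses Proposition \ref{transport}, which says that an exit can be carried along a generic step without changing its class under $\approx$.

\begin{lem}\label{exits agree}
Let $\sigma$ and $\sigma'$ be adjacent admissible frames, with exits $\tau$ and $\tau'$. Then $\tau\approx\tau'$.
\end{lem}

\begin{proof}
Two adjacent admissible frames have a common generic step. Indeed, if they are $\sI_i$- or $\sJ_i$-adjacent, with $i$th entries $f_i$ and $f_i'$, use the entry $uf_i+u'f_i'$ for new generic forms $u$ and $u'$.

First suppose $\sigma=\sigma'$. Let $\sigma^*$ be a common generic step of $\sigma$ and $\tau'$. It is low and adjacent to $\tau'$. By Proposition \ref{transport} it has an exit $\tau^*\approx\tau$. Hence $\tau\approx\tau^*\approx\sigma^*\approx\tau'$.

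In general, let $\sigma^*$ be a common generic step of $\sigma$ and $\sigma'$. By Proposition \ref{transport} it has exits equivalent to $\tau$ and to $\tau'$. These are equivalent to each other by the first case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moving}]
Let $\sigma_0,\dots,\sigma_n$ be the gallery, all of whose frames are admissible, and let $D=\max_j\delta(\sigma_j)>0$. By Lemma \ref{exit exists}, each $\sigma_j$ has an exit $\tau_j$. The two ends have $\delta=0$, so we may take $\tau_0=\sigma_0$ and $\tau_n=\sigma_n$. By Lemma \ref{exits agree}, $\tau_j\approx\tau_{j+1}$ for all $j$. Thus $\sigma_0$ and $\sigma_n$ are joined by a gallery of admissible frames with $\delta<D$.

Repeating this, we reach a gallery of admissible frames with $\delta=0$. Its bad primes of height at most $e$ lie in $\mathcal B\setminus\{\mf p\}$. We remove the other members of $\mathcal B$ in the same way, after which every bad prime has height greater than $e$. Since bad primes have height less than $c$, the process ends.
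\end{proof}

\appendix
\section{The Orbit of the Highest Weight Vector}

We keep the notation of Section 4 and prove the two facts about $G(A)v_1$ that were used there.

The first rests on standard properties of the minimal simply connected Kac--Moody group $\mathbf G(\kappa)$ of Tits over an arbitrary field $\kappa$; see \cite{T87} and \cite[Chapter 7]{M18}. This group acts on $V_\kappa$, with the root group of a real root $\beta$ acting by the operators $\sum t^nE_\beta^{(n)}$. It has the Birkhoff decomposition
\[
\mathbf G(\kappa)=\bigcup_{w\in W}U^-\dot w\,HU^+.
\]
Here $H$ is the torus, $\dot w$ lifts $w$, and $U^\pm$ are generated by the positive and the negative real root groups.

\begin{lem}\label{extremal}
Let $\kappa$ be a field and $v\in G(\kappa)v_1$. Then some weight $\mu\in W\omega$ occurs in $v$, and every other weight occurring in $v$ is $\mu$ minus a sum of simple roots.
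\end{lem}

\begin{proof}
The group $HU^+$ stabilizes the line $\kappa v_1$. So $v$ is a nonzero multiple of $u\dot wv_1$ for some $u\in U^-$ and $w\in W$. Take $\mu=w\omega$.
\end{proof}

\begin{lem}\label{quadric}
Let $A$ be any ring, let $v\in G(A)v_1$, and let $\gamma$ be a product of operators $x^\pm_{y_1}(t)$. Then for all $j$,
\[
p_c(v)\,r_j(\gamma v)\equiv p_c(\gamma v)\,r_j(v)\pmod{p_1(v),\dots,p_{c-1}(v)}.
\]
\end{lem}

\begin{proof}
The operators $n_{z_2},\dots,n_{z_d}$ commute with $\gamma$, fix the $p_i$, and permute the $r_j$ transitively up to sign. So we may assume $j=1$.

The subgraph $\Sigma=\{1,\dots,c-1,y_1,z_1\}$ has type $D_{c+1}$, where $D_3=A_3$. Let $V^\Sigma$ be the sum of the weight spaces with $m_a=0$ for $a\notin\Sigma$. It is the standard orthogonal representation, of dimension $2c+2$, of the corresponding subalgebra $\mf g_\Sigma$. Its integral coordinates are $p_1,\dots,p_c,q_1,r_1,p_c^*,\dots,p_1^*$, where $p_i^*$ has the weight opposite to that of $p_i$, and $p_c^*$ is the coefficient of $F_{y_1}F_{z_1}v_c$.

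Since $F_{z_1}$ commutes with $E_{y_1}$ and $F_{y_1}$, the operator $\gamma$ acts on $(p_c,q_1)$ and on $(r_1,p_c^*)$ by the same matrix. If its first row is $(a,b)$, then
\[
p_c(v)\,r_1(\gamma v)-p_c(\gamma v)\,r_1(v)=b\,(p_cp_c^*-q_1r_1)(v).
\]
The $n_a$ with $a\in\Sigma$ permute the basis of $V^\Sigma$ transitively up to sign. So the invariant quadratic form can be normalized as
\[
\Theta=p_cp_c^*-q_1r_1+\sum_{i<c}\pm p_ip_i^*,
\]
where the sign of $q_1r_1$ is forced by invariance under $\gamma$. It remains to show that $\Theta(v)=0$.

This is a polynomial identity over $\mathbb Z$ in the parameters of a word defining $v$, so we may assume $A$ is a $\mathbb Q$-algebra. Let $\mf n^-$ and $\mf n^-_\Sigma$ be the negative nilpotent subalgebras of $\mf g$ and $\mf g_\Sigma$. The subspace $M=U(\mf n^-)(v_1\otimes v_1)$ of $V\otimes V$ is a $\mf g$-submodule, so $v\otimes v\in M\otimes A$. By weights, the projection of $M$ to $V^\Sigma\otimes V^\Sigma$ is $U(\mf n_\Sigma^-)(v_1\otimes v_1)$. The invariant bilinear form vanishes on this space, because it vanishes on $v_1\otimes v_1$. Hence $\Theta(v)=0$.
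\end{proof}

\section{Squares and Hexagons of Links}

Here we prove the statement about exits that was used in Section 5. The entries $f_3,\dots,f_c$ never change, so we omit them from the notation and set $Q=(f_3,\dots,f_c)$. We begin with a closed gallery of length six, which exists in any Gorenstein ring.

\begin{lem}\label{hexagon}
Let $(I,J;f_1,f_2)$, $(I,J^*;f_1^*,f_2)$ and $(I',J;f_1,h)$ be frames, and suppose
\begin{equation}\label{plucker}
f_1^*h\equiv h^*f_1+mf_2\pmod Q.
\end{equation}
\begin{enumerate}[i.]
\item We have $h^*\in J^*$ and $m\in I'$.
\item If $(I'',J^*;f_1^*,h^*)$ is a frame, then $m\in I''$.
\item If, in addition, $(I',J';m,h)$ and $(I'',J'';m,h^*)$ are frames, then $J'=J''$.
\end{enumerate}
\end{lem}

\begin{proof}
Work modulo $Q$. Parts i. and ii. follow from (\ref{plucker}) and the second formula of Lemma \ref{exchange}, because $h\in J$ and $f_1^*,f_1\in I$. For iii., the same formula gives
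\[
J'=\{a: af_1\in mJ+(h)\},\qquad J''=\{a: af_1^*\in mJ^*+(h^*)\}.
\]
Let $af_1=mj+lh$ with $j\in J$. By Lemma \ref{exchange}, $f_1^*j=j^*f_1+nf_2$ for some $j^*\in J^*$. Modulo $f_1$,
\[
0\equiv f_2(mj+lh)\equiv f_1^*hj+lhf_2\equiv(n+l)hf_2.
\]
Both $h$ and $f_2$ are nonzerodivisors modulo $f_1$, so $n+l=rf_1$ for some $r$. Then
\[
af_1f_1^*=m(j^*f_1+nf_2)+l(h^*f_1+mf_2)=f_1\big(m(j^*+rf_2)+lh^*\big).
\]
Cancelling $f_1$ shows that $a\in J''$. The reverse inclusion follows by interchanging starred and unstarred symbols and replacing $m$ by $-m$.
\end{proof}

\begin{prop}\label{transport}
In the setting of Section 5, let $\tau$ be an exit of an admissible frame $\sigma$. Let $\sigma^*$ arise from $\sigma$ by a generic step via a form $u$ that is also generic for $\tau$. Then $\sigma^*$ has an exit $\tau^*$ with $\tau^*\approx\tau$.
\end{prop}

\begin{proof}
Write $\sigma=(I,J;f_1,f_2)$. By symmetry and reordering, we may assume
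\[
\sigma^*=(I,J^*;f_1^*,f_2),\qquad f_1^*=g+uf_1,\qquad g\in I,
\]
and that $\tau$ is obtained from $\sigma$ by replacing $f_1$ or $f_2$ with an element $h$. All auxiliary coefficients below are chosen homogeneous and free of the coefficients of $u$.

\smallskip
\noindent\textbf{Case 1:} $\tau$ is $\sI_1$-adjacent to $\sigma$. Take $\tau^*=\tau$.

\smallskip
\noindent\textbf{Case 2:} $\tau$ is $\sI_2$-adjacent to $\sigma$. Replacing $f_1$ by $f_1^*$ in $\tau$ is a generic step via $u$. The result $\tau^*$ is low and $\sI_2$-adjacent to $\sigma^*$.

\smallskip
\noindent\textbf{Case 3:} $\tau=(I',J;h,f_2)$ is $\sJ_1$-adjacent to $\sigma$. Let $P=(f_2)+Q$, and write $gh\equiv g'f_1$ modulo $P$. Then $g'\in I'$ by Lemma \ref{exchange}. With $h^*=g'+uh$, a generic step from $\tau$ gives a low frame $\tau^*=(I',J';h^*,f_2)$. Modulo $P$ we have $f_1h^*=f_1^*h$, so Lemma \ref{exchange} gives
\[
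f_1hJ'=f_1h^*J=f_1^*hJ=f_1hJ^*.
\]
Thus $J'=J^*$, and $\tau^*$ is $\sJ_1$-adjacent to $\sigma^*$.

\smallskip
\noindent\textbf{Case 4:} $\tau$ is $\sJ_2$-adjacent to $\sigma$. Choose a new generic form $u_0$ such that $h_0=u_0h$ has degree at least $\deg f_2$. Since $IJ\subseteq(\ff)$, we can write
\[
gh_0\equiv af_1+bf_2\pmod Q.
\]
Next choose new generic forms $w$ and $w^*$ with $\deg w=\deg h_0-\deg f_2$ and $\deg w^*=\deg w+\deg u$. Set
\[
h_1=h_0+wf_2,\qquad h^*=a+uh_0+w^*f_2,\qquad m=b+wf_1^*-w^*f_1.
\]
These elements are homogeneous and satisfy $f_1^*h_1\equiv h^*f_1+mf_2$ modulo $Q$. We apply Lemma \ref{hexagon} with $h_1$ in place of $h$.

Let $\tau_0$ and $\tau_1$ be the frames with second ideal $J$ and entries $(f_1,h_0)$ and $(f_1,h_1)$. Both are generic steps from $\tau$ via $u_0$, so both are low. Write $\tau_1=(I',J;f_1,h_1)$.

By Lemma \ref{hexagon}.i, $h^*\in J^*$, and hence $a+uh_0\in J^*$. So a generic step from $\sigma^*$ via $w^*$ gives an admissible frame
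\[
\tau^*=(I'',J^*;f_1^*,h^*).
\]
To see that $\tau^*$ is low, work over $A$ and put $\lambda=1/u$. Up to units, the two steps from $\sigma$ to $\tau^*$ replace $f_1$ by $f_1+\lambda g$, and then $f_2$ by $h_0+\lambda(a+w^*f_2)$. The congruence
\[
(f_1+\lambda g)h_0\equiv(h_0+\lambda a)f_1\pmod{(f_2)+Q}
\]
and Lemma \ref{exchange} show that the second new entry lies in the required ideal already over the ring $\tilde A$ of Lemma \ref{semicont}. By part i. of that lemma, both steps are defined over $\tilde A$, and the resulting frame reduces modulo $\lambda$ to $\tau_0$. By part ii., $\delta(\tau^*)\leq\delta(\tau_0)<D$. Thus $\tau^*$ is an exit of $\sigma^*$.

By Lemma \ref{hexagon}, $m$ lies in $I'$ and in $I''$. Neither $\tau_1$ nor $b+wf_1^*$ involves $w^*$. So replacing $f_1$ by $m$ is a generic step from $\tau_1$ via $-w^*$, and it gives a low frame $\rho=(I',J';m,h_1)$. Likewise, neither $\tau^*$ nor $b-w^*f_1$ involves $w$. So replacing $f_1^*$ by $m$ is a generic step from $\tau^*$ via $w$, and it gives a low frame $\rho^*=(I'',J'';m,h^*)$.

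By Lemma \ref{hexagon}.iii, the frames $\rho$ and $\rho^*$ are $\sJ_2$-adjacent. Hence $\tau,\tau_1,\rho,\rho^*,\tau^*$ is a gallery of low frames.
\end{proof}

\end{document}
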